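\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}

\title{Quenched and Averaged Large Deviations for Random Walk in a Random Environment on Hyperbolic Groups and Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider random walk in a uniformly elliptic i.i.d.\ environment on a non-elementary hyperbolic group. We prove the quenched and averaged large deviation principles for the distance from the starting point, and express both rate functions through the fractional moments of the quenched transition probabilities. This gives a necessary and sufficient condition for the two to be equal at a given speed.

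For a ballistic walk, we show that they are equal in a neighborhood of the typical speed, however strong the disorder is. They can differ at higher speeds.

On Galton--Watson trees, Aid\'ekon asked when the two rate functions coincide. We obtain the same criterion in his model, and prove that it always holds near the typical speed.
\end{abstract}

\section*{Introduction}

Let $\Gamma$ be a non-elementary word-hyperbolic group with identity $e$, and let $S\not\ni e$ be a finite symmetric generating set. Write $|x|$ for the word length of $x$. An environment is a family $\omega=(\omega_x)_{x\in\Gamma}$ of probability vectors on $S$. Given $\omega$, the walk $(X_n)_{n\ge0}$ jumps from $x$ to $xz$ with probability $\omega_x(z)$. Its law when started at $x$ is $P_x^\omega$, and we set
\[
p_n^\omega(x):=P_e^\omega(X_n=x).
\]

We assume that the vectors $\omega_x$ are i.i.d.\ under a measure $\PP$, and that $\omega_x(z)\ge\kappa$ for some constant $\kappa>0$ and all $z\in S$. No symmetry or reversibility is assumed. The shifts $(T_g\omega)_x:=\omega_{gx}$ preserve $\PP$ and act ergodically. We call $P_e^\omega$ the quenched measure and $P:=\PP\times P_e^\omega$ the averaged measure.

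Probability measures $Q_n$ on $[0,1]$ satisfy the large deviation principle (LDP) with a lower semicontinuous rate function $I$ if
\[
\liminf_{n}\frac1n\log Q_n(G)\ge-\inf_GI,\qquad \limsup_{n}\frac1n\log Q_n(F)\le-\inf_FI
\]
for all open $G$ and closed $F$. We study the laws of $|X_n|/n$ under the quenched and the averaged measures. In the second case the environment may help the walk to deviate, so the rate functions satisfy $I_a\le I_q$. The problem is to prove that they exist and to decide when they are equal.

\section{Statement of results}

\subsection{Hyperbolic groups}

\subsubsection*{Previous results}

On $\mathbb{Z}^d$, both LDPs hold by the work of Varadhan \cite{Var}, and their relation depends on $d$. For $d=1$, the rate functions agree only at the origin and where they vanish \cite{CGZ}. Using second moment estimates, Yilmaz proves that they agree near the typical velocity for space-time walks in dimension at least $3+1$ \cite{Y09}, and for static environments in $d\ge4$ under Sznitman's condition (T) \cite{Y11}. This can fail for $d=2,3$ \cite{YZ}.

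On hyperbolic spaces, Boulanger, Mathieu, Sert and Sisto \cite{BMSS} prove the LDP for walks with i.i.d.\ increments, which corresponds to a constant environment. See \cite{Cor} for a recent account. For random environments, the known LDPs concern trees and are described in Section \ref{treeresults}. To our knowledge, neither LDP was known for a random environment on a general hyperbolic group, for instance on a surface group.

\subsubsection*{Our results}

For $\xi\in[0,1]$ and $\epsilon,s>0$, define
\begin{equation}\label{Phi}
A_n(\xi,\epsilon,s):=\sum_{x:\,||x|-\xi n|\le\epsilon n}\EE\left[p_n^\omega(x)^s\right],\qquad
\Phi(\xi,s):=\lim_{\epsilon\to0}\limsup_{n\to\infty}\frac1n\log A_n(\xi,\epsilon,s).
\end{equation}
The function $\Phi$ is finite, and it is convex in $s$.

\begin{theorem}\label{ldp}
The laws of $|X_n|/n$ satisfy the LDP under $P$, and under $P_e^\omega$ for $\PP$-a.e.\ $\omega$. The respective rate functions are
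\begin{equation}\label{formula}
I_a(\xi)=-\Phi(\xi,1)\qquad\text{and}\qquad I_q(\xi)=-\inf_{0<s\le1}\frac{\Phi(\xi,s)}{s}.
\end{equation}
Both are convex and continuous on $[0,1]$.
\end{theorem}

The second formula has the same form as the free energy of a directed polymer on a tree, found by Derrida and Spohn \cite{DS}. Let
\[
h(\xi):=-\partial_s^-\Phi(\xi,1),\qquad \rho:=\sup_{t\ge1}\operatorname*{ess\,sup}_\omega\,p_t^\omega(e)^{1/t},
\]
where $\partial_s^-$ is the left derivative.

\begin{corollary}\label{criterion}
$I_q(\xi)=I_a(\xi)$ if and only if $h(\xi)\ge I_a(\xi)$. Moreover, $I_q(0)=I_a(0)=-\log\rho$.
\end{corollary}

Informally, $h(\xi)$ is the decay rate of $p_n^\omega(X_n)$ when the averaged walk is conditioned to have speed $\xi$. The rate functions differ exactly when this conditioning makes the endpoint exponentially more likely than the deviation itself.

Call the walk \emph{ballistic} if $P(\liminf_n|X_n|/n>0)>0$.

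\begin{theorem}\label{equal}
Assume that the walk is ballistic. For every $\xi_0>0$ there is a $\gamma>0$ such that
\[
\xi>\xi_0\ \text{ and }\ I_a(\xi)\le\gamma\quad\Longrightarrow\quad I_q(\xi)=I_a(\xi).
\]
In particular, $I_q=I_a$ in a neighborhood of every positive zero of $I_a$. The largest zero $v$ lies in $(0,1)$, and $I_q=I_a>0$ on some interval $(v,v+\eta)$.
\end{theorem}

\begin{remark}
The walk is ballistic if $\rho<1$, by Corollary \ref{criterion} and the Borel--Cantelli lemma. It is always ballistic when the Cayley graph is a tree \cite{ABDS}. Theorem \ref{ldp} and Corollary \ref{criterion} do not require ballisticity.
\end{remark}

The equality need not extend to all speeds.

\begin{proposition}\label{differ}
For every $(\Gamma,S)$ and every $\xi_0>0$, there is a uniformly elliptic i.i.d.\ environment for which $I_q>I_a$ on $[\xi_0,1]$.
\end{proposition}

The upper bounds in Theorem \ref{ldp} are standard fractional moment bounds; compare \cite{CV}. For the lower bounds, we concatenate pieces of trajectories using Schottky elements, as in \cite{BMSS}. The new difficulty is that the environment is static and there are no cut vertices, so different pieces use the same sites. We remove this dependence by a random thinning that costs only a polynomial factor per piece.

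\subsection{Galton--Watson trees}\label{treeresults}

\subsubsection*{Previous results}

Dembo, Gantert, Peres and Zeitouni \cite{DGPZ} prove both LDPs for biased random walk on a Galton--Watson tree without leaves, and show that the rate functions are equal. Aid\'ekon \cite{Aid} adds a random environment as follows.

The offspring number $\nu$ satisfies $\nu\ge1$ and $1<\EE\nu<\infty$. Let $\nu_-$ be its smallest possible value. The vertices carry i.i.d.\ weights $A(x)$ with essential infimum $A_->0$ and essential supremum $A_+<\infty$. From a vertex $x$, the walk jumps to its parent with probability proportional to $1$, and to a child $y$ with probability proportional to $A(y)$. It starts at the root $e$, which is given a reflecting parent $\bar e$. Here $\omega$ denotes the weighted tree and $\PP$ its law. The standing assumptions of \cite{Aid} are
\[
\inf_{t\in[0,1]}\EE A^t>1/\EE\nu,\qquad \mathrm{Leb}\{t\in\mathbb{R}:\EE A^t\le1/\PP(\nu=1)\}>1 .
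\]
Under them, the walk is transient with a positive speed $v$.

Let $\tau_n$ be the hitting time of generation $n$. Theorems 1.1 and 1.2 of \cite{Aid} provide continuous functions $J_a\le J_q$ on $[1,\infty)$, vanishing at $1/v$, with the following properties. The averaged and quenched probabilities of $\{\tau_n\le bn\}$ decay at rates $J_a(b)$ and $J_q(b)$ for $b\le1/v$. The same holds for $\{bn\le\tau_n<b'n\}$ when $1/v\le b<b'$. If $A_-\nu_-\le1$, both functions vanish on $[1/v,\infty)$.

Aid\'ekon asks when $J_a$ and $J_q$ coincide. He answers this at $b=1$, where they can differ \cite[Proposition 1.3]{Aid}.

\subsubsection*{Our results}

Let $E_n:=\{\tau_n\le bn\}$ if $b\le1/v$, and $E_n:=\{\tau_n\ge bn\}$ otherwise. Let $T$ be the hitting time of $\bar e$. For $x$ in generation $n$, put
\[
W_n(x):=P_e^\omega(E_n,\ X_{\tau_n}=x,\ \tau_n<T),\qquad
\Psi(b,s):=\lim_{n\to\infty}\frac1n\log\EE\sum_{|x|=n}W_n(x)^s .
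\]

\begin{theorem}\label{tree}
\begin{itemize}
\item[(a)] Suppose that $1\le b\le1/v$, or that $b>1/v$ and $A_-\nu_->1$. Then
\[
J_a(b)=-\Psi(b,1),\qquad J_q(b)=-\inf_{0<s\le1}\Psi(b,s)/s .
\]
Hence $J_q(b)=J_a(b)$ if and only if $\partial_s^-\Psi(b,1)\le\Psi(b,1)$.
\item[(b)] In all cases, $J_q=J_a$ in a neighborhood of $1/v$.
\end{itemize}
\end{theorem}

\begin{remark}
Aid\'ekon constructs his rate functions by counting the vertices that are reached with a prescribed quenched probability. Part (a) is a fractional moment version of that description, and it reduces to his criterion at $b=1$. Part (b) shows that the criterion is always met near the typical speed. We do not know whether the set where the rate functions agree is an interval, either here or on groups.
\end{remark}

\section{Multiplicative cascades}

Let $(W_1,\dots,W_N)$ be a random finite family of positive numbers, possibly empty. Form the Galton--Watson tree in which every individual attaches an independent copy of this family to its children. Let $W_u$ be the product of the weights along the line of descent of $u$, and set
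\[
Z_k(s):=\sum_{|u|=k}W_u^s,\qquad \varphi(s):=\log\EE\sum_iW_i^s .
\]
The next lemma is classical. We recall how it follows from the martingale convergence theorem of Kahane and Peyri\`ere \cite{KP} and Biggins \cite{Big}.

\begin{lemma}\label{cascade}
Assume that $\sum_iW_i\le1$ and $1<\EE N<\infty$. For every $\eta>0$, with positive probability,
\[
\liminf_{k\to\infty}\frac1k\log Z_k(1)\ge\inf_{0<s\le1}\frac{\varphi(s)}s-\eta .
\]
\end{lemma}

\begin{proof}
The function $\varphi$ is smooth, convex and non-increasing on $(0,\infty)$, and $\varphi(0+)>0$. Hence $\varphi(s)-s\varphi'(s)$ is non-increasing, and positive near $0$. Let $s_*$ be the supremum of those $s\le1$ at which it is positive.

Fix $s<s_*$. Since $\sum_iW_i^s\le N^{1-s}$, this sum belongs to $L\log L$. By \cite{Big}, these two facts imply that $e^{-k\varphi(s)}Z_k(s)$ has a positive limit with positive probability.

Write $s=(1-\theta)s'+\theta$ with $0<\theta<s$. H\"older's inequality gives $Z_k(s)\le Z_k(s')^{1-\theta}Z_k(1)^\theta$. By Markov's inequality and the Borel--Cantelli lemma, $\limsup_kk^{-1}\log Z_k(s')\le\varphi(s')$ a.s. Thus, with positive probability,
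\[
\liminf_k\frac1k\log Z_k(1)\ge\frac{\varphi(s)-(1-\theta)\varphi(s')}{\theta}.
\]
As $\theta\to0$, the right side tends to $\varphi(s)+(1-s)\varphi'(s)$. As $s\uparrow s_*$, this tends to $\varphi(s_*)/s_*$.
\end{proof}

\begin{lemma}\label{convex}
Let $F$ be convex on $(0,2]$. Then $\inf_{0<s\le1}F(s)/s=F(1)$ if and only if $\partial^-F(1)\le F(1)$. This holds whenever $F(2)\le2F(1)$.
\end{lemma}

\begin{proof}
The inequality $F(s)\ge sF(1)$ for $s<1$ reads $(F(1)-F(s))/(1-s)\le F(1)$. These quotients increase to $\partial^-F(1)$ as $s\uparrow1$. Finally, $\partial^-F(1)\le F(2)-F(1)$.
\end{proof}

\section{Large deviations on hyperbolic groups}

\subsection{Half-spaces}

We use standard facts about hyperbolic groups from \cite{GH}. Let $d(x,y):=|x^{-1}y|$, and let
\[
(x|y)_w:=\tfrac12\big(d(w,x)+d(w,y)-d(x,y)\big)
\]
be the Gromov product. We omit the base point when it is $e$. Fix an integer $\delta\ge1$ such that
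\begin{equation}\label{hyp}
(x|z)_w\ge\min\{(x|y)_w,(y|z)_w\}-\delta
\end{equation}
for all $x,y,z,w$. We will often use the identities
\begin{equation}\label{id}
|xy|=|x|+|y|-2(x^{-1}|y),\qquad (x|xy)=|x|-(x^{-1}|y).
\end{equation}

\begin{lemma}\label{connectors}
There is a constant $C_1$ with the following property. For every $j\ge1$, there are integers $r,\ell\le C_1j$ with $r\ge\max(j,2\delta)$, and a set $\cA\subset\Gamma$ of $2^j$ elements, disjoint from $\cA^{-1}$, such that:
\begin{itemize}
\item[(a)] each $a\in\cA$ has $|a|\ge20r$ and is the endpoint of a path of exactly $\ell$ steps from $e$;
\item[(b)] $(a|b)\le r$ for all distinct $a,b\in\cA\cup\cA^{-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
The group contains a quasi-isometrically embedded free subgroup $F$ with two generators. Such an embedding distorts lengths and Gromov products at most affinely \cite[Chapter 5]{GH}. So there is an integer $C_0\ge\delta$ such that $|u|\ge|u|_F/C_0-C_0$ and $(u|u')\le C_0((u|u')_F+1)$ on $F$.

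Take $r=2C_0j$ and $\cA=\{w^M\}$, where $w$ runs over the positive words of length $j$ and $M=42C_0^2$. Distinct elements of $\cA\cup\cA^{-1}$ have a common prefix of length less than $j$, which gives (b). Also $|w^M|\ge20r$. As $M$ is even, $w^M$ is reached by a path of even length $O(j)$. Back-and-forth steps make all these lengths equal.
\end{proof}

For $a\in\cA\cup\cA^{-1}$, define the half-space $V(a):=\{y:(y|a)>2r\}$, and let $V:=\bigcup_{a\in\cA}V(a)$. The half-spaces are pairwise disjoint by \eqref{hyp} and Lemma \ref{connectors}(b). None of them contains $e$. By \eqref{id},
\begin{equation}\label{pingpong}
y\notin V(a^{-1})\quad\Longrightarrow\quad(a|ay)\ge18r\quad\Longrightarrow\quad ay\in V(a).
\end{equation}

Call a triple $\alpha=(a,x,b)\in\cA\times\Gamma\times\cA$ \emph{admissible} if $x^{-1}\notin V(b)$ and $xb\notin V(a^{-1})$. Put $g_\alpha:=axb$ and $H_\alpha:=g_\alpha V$.

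\begin{lemma}\label{admissible}
If $\alpha=(a,x,b)$ is admissible and $y\in V\cup\{e\}$, then
\[
g_\alpha y\in V,\qquad (g_\alpha|g_\alpha y)\ge|g_\alpha|-3r,\qquad |g_\alpha y|\ge|x|+|y| .
\]
\end{lemma}

\begin{proof}
By \eqref{id}, we have $|xb|\ge|x|+16r$ and $|g_\alpha|\ge|x|+32r$, and also
\[
(b^{-1}|(xb)^{-1})\ge18r,\qquad((xb)^{-1}|g_\alpha^{-1})\ge14r .
\]
Since $y\notin V(b^{-1})$, two applications of \eqref{hyp} give
\[
2r\ge(b^{-1}|y)\ge\min\{14r,(g_\alpha^{-1}|y)\}-2\delta .
\]
Thus $(g_\alpha^{-1}|y)\le3r$, and the last two claims follow from \eqref{id}. Finally, $(a|g_\alpha)\ge18r$ by \eqref{pingpong}. So \eqref{hyp} gives $(a|g_\alpha y)>2r$.
\end{proof}

\subsection{An embedded cascade}

Fix a large integer $m$, and apply Lemma \ref{connectors} with $j=\lceil\log_2(m+3)\rceil$. Then $r$ and $\ell$ are $O(\log m)$. In this subsection, all triples $(a,x,b)$ are admissible and have $|x|\le m$.

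A \emph{block} is a path $\gamma$ of $m$ steps starting at $e$. Let $x$ be its endpoint. The half-spaces are disjoint and $|\cA|\ge m+3$. So we can choose $b\in\cA$ such that $V(b)$ misses $x^{-1}\gamma$, and then $a\in\cA$ such that $V(a^{-1})$ misses $\gamma\cup\{xb\}$. Fix one such choice for each block, and call it $\alpha(\gamma)=(a,x,b)$. This triple is admissible. By \eqref{pingpong}, we have $a\gamma\subset V$ and $H_{\alpha(\gamma)}\subset axV(b)$. Therefore
\begin{equation}\label{own}
a\gamma\subset V\setminus H_{\alpha(\gamma)} .
\end{equation}

Say that a triple $\alpha'\ne\alpha(\gamma)$ \emph{obstructs} $\gamma$ in either of the following cases:
\begin{itemize}
\item $H_{\alpha'}$ meets $a\gamma$;
\item $H_{\alpha'}$ meets $H_{\alpha(\gamma)}$ and $|g_{\alpha'}|\le|g_{\alpha(\gamma)}|$.
\end{itemize}

\begin{lemma}\label{count}
Each block is obstructed by at most $m^{C_2}$ triples, where $C_2$ does not depend on $m$.
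\end{lemma}

\begin{proof}
Suppose that $\alpha'$ obstructs $\gamma$, and write $g=g_{\alpha'}$. Lemma \ref{admissible} and \eqref{hyp} show that $(g|w)\ge|g|-4r$ for one of the at most $m+2$ points $w\in a\gamma\cup\{g_{\alpha(\gamma)}\}$.

Fix a geodesic from $e$ to $w$, and let $w'$ be its point with $|w'|=\min(|g|,|w|)$. Then $(w|w')=|w'|\ge|g|-4r$, so $(g|w')\ge|g|-4r-\delta$. Hence $d(g,w')\le9r$. Since $|g|\le m+2\ell$, there are at most
\[
(m+2)(m+2\ell+1)(|S|+1)^{9r}
\]
possible values of $g$. Each comes from at most $|\cA|^2$ triples.
\end{proof}

Mark the triples independently with probability $q:=\frac12m^{-C_2}$, independently of $\omega$. Denote the set of marked triples by $\sigma$. From now on, $\EE$ also averages over the marks.

A block $\gamma$ is \emph{retained} if $\alpha(\gamma)$ is marked and no triple obstructing $\gamma$ is marked. This has probability at least $q/2$. A triple is \emph{active} if it equals $\alpha(\gamma)$ for some retained $\gamma$. By the definition of obstruction and \eqref{own}:
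\begin{itemize}
\item the sets $H_\alpha$, for active $\alpha$, are pairwise disjoint subsets of $V$;
\item for each retained $\gamma$, the path $a\gamma$ lies in $R(\sigma):=V\setminus\bigcup_{\alpha\text{ active}}H_\alpha$.
\end{itemize}
Write $\omega[\pi]$ for the product of the transition probabilities along a path $\pi$. For active $\alpha=(a,x,b)$, define
\[
W_\alpha(\omega,\sigma):=\kappa^{2\ell}\sum_{\gamma\text{ retained},\ \alpha(\gamma)=\alpha}\omega[a\gamma].
\]
Given $\sigma$, these weights depend only on the environment in $R(\sigma)$.

Let $m':=m+2\ell$. A walk from $e$ can follow the $\ell$-step path to $a$, then the translate of $\gamma$, and then the translate of the $\ell$-step path to $b$. Different blocks give different paths. Hence $W_\alpha\le p_{m'}^\omega(g_\alpha)$ and $\sum_\alpha W_\alpha\le1$.

Fix $\epsilon\in(0,1)$. Say that $(a,x,b)$ has \emph{type} $\xi$ if $||x|-\xi m|\le\epsilon m$, and put
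\[
\varphi_m(\xi,s):=\log\EE\sum_{\alpha\text{ active, of type }\xi}W_\alpha^s .
\]

\begin{proposition}\label{embedding}
There is a constant $C_3$ such that the following hold for all sufficiently large $m$, all $\xi\in[0,1]$ and all $s\in(0,1]$.
\begin{itemize}
\item[(a)] $\varphi_m(\xi,s)\ge\log A_m(\xi,\epsilon,s)-C_3\log m$.
\item[(b)] If $\xi=(\xi'+\xi'')/2$ with $\xi',\xi''\in[0,1]$, then
\[
\liminf_{n\to\infty}\frac1n\log A_n(\xi,2\epsilon,s)\ge\frac{\varphi_m(\xi',s)+\varphi_m(\xi'',s)}{2m'} .
\]
\item[(c)] If $\varphi_m(\xi,0+)>0$, then with positive $\PP$-probability,
\[
\liminf_{n\to\infty}\frac1n\log P_e^\omega\big(\,||X_n|-\xi n|\le2\epsilon n\big)\ge\inf_{0<s\le1}\frac{\varphi_m(\xi,s)}{sm'}-\epsilon .
\]
\end{itemize}
\end{proposition}

\begin{proof}
By stationarity, replacing $\omega[a\gamma]$ with $\omega[\gamma]$ does not change $\EE W_\alpha^s$. Let $\tilde p(x)\le p_m^\omega(x)$ be the sum of $\omega[\gamma]$ over the retained blocks ending at $x$. The function $t\mapsto t^s$ is subadditive, and $\tilde p(x)^s\ge\tilde p(x)p_m^\omega(x)^{s-1}$ when $p_m^\omega(x)>0$. Averaging over $\sigma$ first, we get
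\[
e^{\varphi_m(\xi,s)}\ge\kappa^{2\ell}\sum_{x:\,||x|-\xi m|\le\epsilon m}\EE[\tilde p(x)^s]\ge\kappa^{2\ell}\,\frac q2\,A_m(\xi,\epsilon,s).
\]
This proves (a).

Now attach an independent copy $\sigma_u$ of $\sigma$ to each finite word $u=\alpha_1\cdots\alpha_k$ in the triples. Put $g_u:=g_{\alpha_1}\cdots g_{\alpha_k}$. The empty word is alive. If $u$ is alive, then $u\alpha$ is alive when $\alpha$ is active for $\sigma_u$, and its weight is
\[
W_{u\alpha}:=W_u\,W_\alpha(T_{g_u}\omega,\sigma_u),\qquad W_\emptyset:=1 .
\]

The sets $g_{u\alpha}V=g_uH_\alpha$, for the living children of $u$, are disjoint subsets of $g_uV$. They all miss $g_uR(\sigma_u)$. So the regions $g_uR(\sigma_u)$ of distinct living words are disjoint, and distinct living words of the same length have distinct positions $g_u$. Given the marks, the weight families of different individuals therefore depend on disjoint parts of the environment. Hence $(W_u)$ is a multiplicative cascade.

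Let $u$ be a living word of length $k$, with middle elements $x_1,\dots,x_k$. The Markov property and Lemma \ref{admissible} give
\[
p_{km'}^\omega(g_u)\ge W_u,\qquad \sum_i|x_i|\le|g_u|\le\sum_i|x_i|+2\ell k .
\]
For $n=km'+t$ with $0\le t<m'$, append a fixed path of $t$ steps. This costs at most a factor $\kappa^{m'}$ and keeps the endpoints distinct.

Keep only the words whose letters alternate between types $\xi'$ and $\xi''$. Their endpoints $y$ satisfy
\[
||y|-\xi n|\le\epsilon n+4\ell k+O(m).
\]
This is at most $2\epsilon n$ when $4\ell<\epsilon m$ and $n$ is large. Taking the expectation of $\sum_uW_u^s$ gives (b). Taking $\xi'=\xi''=\xi$ and applying Lemma \ref{cascade} gives (c).
\end{proof}

\subsection{Large deviation principle}

\begin{proof}[Proof of Theorem \ref{ldp}]
Write $a_n(\xi,\epsilon,s):=n^{-1}\log A_n(\xi,\epsilon,s)$. For large $n$, there is an integer $t\in[\epsilon n/2,n]$ with $t\equiv n\pmod2$ and $|t-\xi n|\le\epsilon n$. Every point of the sphere of radius $t$ can be reached in exactly $n$ steps, and spheres grow exponentially. So there is a $c(\epsilon)>0$ such that, for large $n$,
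\begin{equation}\label{entropy}
a_n(\xi,\epsilon,s)\ge c(\epsilon)+s\log\kappa .
\end{equation}
In particular, $s\log\kappa\le\Phi(\xi,s)\le\log(|S|+1)$. Each non-zero $p_n^\omega(x)$ lies in $[\kappa^n,1]$. Hence $a_n$ and $\Phi$ are Lipschitz in $s$, with constant $\log(1/\kappa)$.

\medskip\noindent\emph{Existence of limits and convexity.}
Apply Proposition \ref{embedding}(a,b) with $\xi'=\xi''=\xi$. Let $m\to\infty$ along a sequence attaining $\limsup_ma_m(\xi,\epsilon,s)$. As $\epsilon$ is arbitrary, we find that
\begin{equation}\label{liminf}
\liminf_{n\to\infty}a_n(\xi,\epsilon,s)\ge\Phi(\xi,s)\qquad\text{for all }\epsilon>0,\ s\in(0,1].
\end{equation}
Using \eqref{liminf} at $\xi'$ and $\xi''$ in the same proposition shows that $\Phi(\cdot,s)$ is midpoint concave. It is upper semicontinuous by its definition, and hence concave.

Define $I_a$ and $I_q$ by \eqref{formula}. They are convex and lower semicontinuous, with values in $[0,\log(1/\kappa)]$. So they are continuous on $[0,1]$.

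\medskip\noindent\emph{Averaged LDP.}
We have $A_n(\xi,\epsilon,1)=P(||X_n|-\xi n|\le\epsilon n)$. Thus \eqref{Phi} and \eqref{liminf} are matching local upper and lower bounds. On a compact space, these imply the LDP \cite[Theorem 4.1.11]{DZ}.

\medskip\noindent\emph{Quenched upper bound.}
For $s\le1$,
\[
\EE\big[P_e^\omega(||X_n|-\xi n|\le\epsilon n)^s\big]\le A_n(\xi,\epsilon,s).
\]
By Markov's inequality and the Borel--Cantelli lemma, a.s.\ for all rational $\xi,\epsilon,s$,
\[
\limsup_n\frac1n\log P_e^\omega(||X_n|-\xi n|\le\epsilon n)\le\frac1s\limsup_na_n(\xi,\epsilon,s).
\]
Every $\xi$ lies in the relative interior of arbitrarily small rational intervals. Shrinking them and optimizing over $s$ gives the local upper bound $-I_q(\xi)$ at every $\xi$.

\medskip\noindent\emph{Quenched lower bound.}
Fix $\xi$ and $\epsilon$. By \eqref{entropy} and Proposition \ref{embedding}(a), there is an $s_0>0$ such that, for all large $m$, we have $\varphi_m(\xi,s)\ge1$ on $(0,s_0]$. By the Lipschitz bound, \eqref{liminf} holds uniformly in $s$. Hence, as $m\to\infty$,
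\[
\frac{\varphi_m(\xi,s)}{sm'}\ge-I_q(\xi)-o(1)\qquad\text{uniformly in }s\in[s_0,1].
\]
The same bound is trivial for $s\le s_0$. By Proposition \ref{embedding}(c), the set of environments with
\[
\liminf_n\frac1n\log P_e^\omega(||X_n|-\xi n|\le2\epsilon n)\ge-I_q(\xi)-2\epsilon
\]
has positive probability. By ergodicity, for a.e.\ $\omega$ there is a $y$ such that $T_y\omega$ belongs to this set. The walk can first go to $y$ at a cost $\kappa^{|y|}$. So the same bound holds a.s., with the window $3\epsilon n$ in place of $2\epsilon n$.

Apply this to all rational $\xi$ and $\epsilon$, and use the continuity of $I_q$. We obtain the local lower bound at every $\xi$, and the quenched LDP follows.
\end{proof}

\section{Comparison of the rate functions}

\subsection{The criterion}

\begin{proof}[Proof of Corollary \ref{criterion}]
The first claim follows from \eqref{formula} and Lemma \ref{convex}.

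If $|x|\le\epsilon n$, then
\[
p_n^\omega(x)\le\kappa^{-|x|}p_{n+|x|}^\omega(e)\le\kappa^{-\epsilon n}\rho^n .
\]
Summing over $x$ and letting $\epsilon\to0$ gives $I_a(0)\ge-\log\rho$.

Conversely, let $c<\rho$. For some $t$, the event $\{p_t^\omega(e)\ge c^t\}$ has positive probability. On this event, $p_{kt}^\omega(e)\ge c^{kt}$ for all $k$. Hence $\Phi(0,s)\ge s\log c$ for every $s$, and $I_q(0)\le-\log c$.
\end{proof}

\subsection{A second moment estimate}

Assume in this subsection that the walk is ballistic. We first show that it can stay forever in any of the half-spaces.

\begin{lemma}\label{escape}
There is a $p\in(0,1)$ with the following property. For all large $j$ and each $a\in\cA$, there are a set $U_a\subset\{w:(w|a)\ge18r\}$ and a point $y_a\in U_a$ such that
\[
\PP\big(P_{y_a}^\omega(X_n\in U_a\text{ for all }n)\ge p\big)\ge p .
\]
\end{lemma}

\begin{proof}
On the event $\liminf_n|X_n|/n>0$, the products $(X_n|X_{n+1})\ge|X_n|-1$ grow linearly. Hence $X_n$ converges to a point of $\partial\Gamma$. Let $\zeta$ be in the support of the averaged distribution of this limit.

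Choose $g\in\Gamma$ with $g\zeta\ne\zeta$. Then choose a neighborhood $O$ of $\zeta$ in $\Gamma\cup\partial\Gamma$ such that $O$ and $gO$ have disjoint closures. Put $O_1=O\cap\Gamma$ and $O_2=gO_1$. There is a $D$ such that $(w_1|w_2)\le D$ for all $w_1\in O_1$ and $w_2\in O_2$.

With positive probability, the walk eventually stays in $O_1$. By the Markov property, there are $y_1\in O_1$ and $p\in(0,1)$ such that the stated inequality holds for the pair $(O_1,y_1)$. By stationarity, it holds for all translates of this pair, including $(O_2,gy_1)$.

By \eqref{hyp}, each $a$ has an index $i\in\{1,2\}$ such that $(a^{-1}|w)\le D+\delta$ for all $w\in O_i$. If $2j\ge D+\delta$, then $O_i$ misses $V(a^{-1})$. Take $U_a=aO_i$ and use \eqref{pingpong}.
\end{proof}

\begin{proposition}\label{second}
For every $\xi_0\in(0,1)$, there is a $c>0$ such that, for all large $n$,
\[
\sum_{|x|\ge\xi_0n}\EE\left[p_n^\omega(x)^2\right]\le e^{-cn}.
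\]
\end{proposition}

\begin{proof}
We will place many escape routes along the geodesic to $x$, and show that the walk must pass near most of them.

Put $L:=7r$. Since $L\le7C_1j$, we can fix $j$ so large that Lemma \ref{escape} applies and
\begin{equation}\label{choice}
2(1-p)^{(2^j-2)/4}\le|S|^{-4L}.
\end{equation}
Fix $x$ with $\xi_0n\le|x|\le n$. Let $k:=\lfloor|x|/L\rfloor-1$, which is at least $|x|/(2L)$ for large $n$. For $1\le i\le k$, let $x_i$ be the point at distance $iL$ from $e$ on a fixed geodesic to $x$. The function $f(w):=(w|x)$ is $1$-Lipschitz, and $f(x_i)=iL$.

\medskip\noindent\emph{Escape routes.}
Call $a\in\cA$ \emph{allowed} at $i$ if $V(a)$ contains neither $x_i^{-1}$ nor $x_i^{-1}x$. At least $2^j-2$ elements are allowed. For allowed $a$ and $w\in U_a$, \eqref{hyp} shows that $(w|x_i^{-1})$ and $(w|x_i^{-1}x)$ are at most $3r$. Therefore
\begin{equation}\label{level}
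f(x_iw)=iL-(w|x_i^{-1})+(w|x_i^{-1}x)\in[iL-3r,\,iL+3r].
\end{equation}
So the sets $x_iU_a$, over all $i$ and all allowed $a$, are pairwise disjoint.

Call $i$ \emph{good} if, for some allowed $a$, the walk from $x_iy_a$ stays in $x_iU_a$ forever with quenched probability at least $p$. For a given $a$, this property depends only on the environment in $x_iU_a$. Let $B_x$ be the event that more than $k/4$ indices are not good. By independence and \eqref{choice},
\begin{equation}\label{bad}
\PP(B_x)\le2^k(1-p)^{(2^j-2)k/4}\le|S|^{-2|x|}.
\end{equation}

\medskip\noindent\emph{Paths to $x$ pass near most of the $x_i$.}
Suppose that $X_n=x$. For $1\le i\le k+1$, let $t_i$ be the first time at which $f(X_t)\ge(i-\frac12)L$. Put $u=X_{t_i}$ and $u'=X_{t_{i+1}}$. By \eqref{hyp}, we have $(u'|x_i)\ge iL-\delta$ and $(u|x_i)\le f(u)+\delta$. Since $(e|w)_{x_i}=iL-(w|x_i)$, it follows that
\[
(e|u')_{x_i}\le\delta,\qquad (e|u)_{x_i}\ge L/2-1-\delta>2\delta .
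\]
Another use of \eqref{hyp} gives $(u|u')_{x_i}\le2\delta$. On the other hand, applying \eqref{hyp} dyadically along the path gives
\[
(u|u')_{x_i}\ge\min_{t_i\le t\le t_{i+1}}d(x_i,X_t)-1-\delta\lceil\log_2(t_{i+1}-t_i)\rceil .
\]
All but at most $k/4$ indices satisfy $t_{i+1}-t_i\le4n/k\le8L/\xi_0$. For these indices, the walk comes within distance
\[
K:=2\delta+1+\delta\lceil\log_2(8L/\xi_0)\rceil
\]
of $x_i$ during $[t_i,t_{i+1}]$. If $\omega\notin B_x$, the set $\mathcal I$ of good indices with this property has at least $k/2$ elements.

\medskip\noindent\emph{Repeated attempts to escape.}
Fix $\omega\notin B_x$. Let $G$ be the union of the balls of radius $K$ around the points $x_i$ with $i$ good. Set $K':=K+\max_a|y_a|$ and $K'':=K'+3r+1$.

From any $y\in G$, the walk can reach a suitable $x_iy_a$ within $K'$ steps and then stay in $x_iU_a$. This has probability at least $\kappa^{K'}p$. By \eqref{level}, on this event $f(X_t)$ never reaches $f(y)+K''$.

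Let $\theta_1$ be the hitting time of $G$. Let $\theta_{l+1}$ be the first time after $\theta_l$ at which $X_t\in G$ and $f(X_t)\ge f(X_{\theta_l})+K''$. The strong Markov property gives
\[
P_e^\omega(\theta_l<\infty)\le(1-\kappa^{K'}p)^{l-1}.
\]

Choose an integer $Q$ with $(Q-1)L\ge K+K''$, and suppose that $X_n=x$. If $\theta_l\le t_{i+1}$, then $f(X_{\theta_l})\le(i+1)L$. If moreover $i'\in\mathcal I$ and $i'\ge i+Q$, then $f\ge i'L-K\ge(i+1)L+K''$ during the visit near $x_{i'}$. Hence $\theta_{l+1}\le t_{i'+1}$.

Starting from the smallest element of $\mathcal I$, we find that $\theta_l<\infty$ for $l=\lceil k/(2Q)\rceil$. Thus $p_n^\omega(x)\le e^{-c'n}$ off $B_x$, where $c'>0$ depends only on $\xi_0$ and the model. Together with \eqref{bad}, this yields
\[
\sum_{|x|\ge\xi_0n}\EE[p_n^\omega(x)^2]\le e^{-c'n}+\sum_{t\ge\xi_0n}|S|^{-t}.\qedhere
\]
\end{proof}

\subsection{Equality and strict inequality}

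\begin{proof}[Proof of Theorem \ref{equal}]
By Proposition \ref{second}, $\Phi(\xi,2)\le-c$ for $\xi>\xi_0$. If $I_a(\xi)\le c/2$, then $\Phi(\xi,2)\le2\Phi(\xi,1)$. Lemma \ref{convex} gives $I_q(\xi)=I_a(\xi)$.

If $I_a$ had no positive zero, then $|X_n|/n\to0$ a.s.\ by the Borel--Cantelli lemma. So $v>0$. Away from $e$, each step decreases $|X_n|$ with conditional probability at least $\kappa$. So $v<1$. The remaining claims follow from the continuity of $I_a$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{differ}]
Write $N=|S|$, and take $\kappa\le1/(2N)$. At each site, give probability $1-(N-1)\kappa$ to a uniformly chosen generator, and probability $\kappa$ to each of the others. A geodesic of length $n$ has averaged probability $N^{-n}$, so $I_a(1)\le\log N$. Also $\rho\ge1/2$. By convexity, $I_a\le\log N$ on $[0,1]$.

Decompose a path of $n$ steps into its loop erasure $\pi$ and the loops attached to the vertices of $\pi$. There are at most $2^n$ choices for the lengths of the loops. The loops of a given length at a given vertex have total probability at most $1$. Hence
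\[
p_n^\omega(x)\le2^n\sum_\pi\omega[\pi],
\]
where the sum runs over self-avoiding paths from $e$ to $x$. There are at most $N(N-1)^{l-1}$ self-avoiding paths of length $l$ from $e$. Each satisfies $\EE[\omega[\pi]^s]\le(1/N+\kappa^s)^l$.

Choose $s\le1$ such that $\xi_0/(2Ns)>\log(2N)$. Then choose $\kappa$ so small that $(N-1)(1/N+\kappa^s)\le1-1/(2N)$. We obtain $\Phi(\xi,s)\le s\log2-\xi/(2N)$. Therefore $I_q(\xi)>\log N$ for all $\xi\ge\xi_0$.
\end{proof}

\section{Galton--Watson trees}

\subsection{Formula for the rate functions}

\begin{proof}[Proof of Theorem \ref{tree}(a)]
Let $y$ be a vertex in generation $m+n$, with ancestor $x$ in generation $m$. Then $W_{m+n}(y)$ is at least $W_m(x)$ times the analogous weight computed in the subtree of $x$. These subtrees are i.i.d.\ and independent of the weights $W_m$. Hence
\[
\varphi_m(s):=\log\EE\sum_{|x|=m}W_m(x)^s
\]
is superadditive in $m$. All the weights are positive for $m\ge2$. So $\Psi$ is well defined, and it is convex in $s$.

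Suppose that $b>1/v$, and put $p:=A_-\nu_-/(1+A_-\nu_-)>1/2$. The generation of the walk dominates a simple random walk $Y$ on $\mathbb Z$ that steps up with probability $p$. Hence the decay rate of $P_e^\omega(\tau_n\ge b'n)$ tends to infinity with $b'$, uniformly in $\omega$. So for every $b$ under consideration, the averaged and quenched probabilities of $E_n$ decay at rates $J_a(b)$ and $J_q(b)$.

\medskip\noindent\emph{Lower bounds.}
Clearly $-J_a(b)\ge\Psi(b,1)$. Also, $P_e^\omega(E_{km})\ge Z_k(1)$ for the cascade generated by $(W_m(x))_{|x|=m}$. Since $J_q(b)$ is deterministic, Lemma \ref{cascade} gives
\[
-J_q(b)\ge\inf_{0<s\le1}\frac{\varphi_m(s)}{sm}.
\]
Along $m=2,4,8,\dots$, the continuous functions $\varphi_m/m$ increase to $\Psi(b,\cdot)$. They are all positive on some interval $(0,s_0]$, because $\varphi_2(0+)>0$. By the compactness of $[s_0,1]$, it follows that $-J_q(b)\ge\inf_{0<s\le1}\Psi(b,s)/s$.

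\medskip\noindent\emph{Upper bounds.}
It suffices to prove that, for $0<s\le1$,
\begin{equation}\label{treeupper}
\limsup_n\frac1n\log\EE\big[P_e^\omega(E_n)^s\big]\le\Psi(b,s).
\end{equation}
Indeed, the case $s=1$ bounds $-J_a(b)$, and Markov's inequality bounds $-J_q(b)$.

Decompose the path at the time just after its last visit to $\bar e$ before $\tau_n$, or at time $0$ if there is no such visit. For $b\le1/v$, this gives $P_e^\omega(E_n)\le(bn+1)\sum_xW_n(x)$, and \eqref{treeupper} follows.

For $b>1/v$, put $\rho_0:=2\sqrt{p(1-p)}<1$ and
\[
M_n(t):=\EE\sum_{|x|=n}P_e^\omega(X_{\tau_n}=x,\ t\le\tau_n<T)^s .
\]
The probability that $X_k=e$ is at most that of $\{Y_k\le0\}$, which is at most $\rho_0^k$. The same decomposition therefore gives
\begin{equation}\label{lastexit}
\EE\big[P_e^\omega(E_n)^s\big]\le\sum_{k\ge0}\rho_0^{sk}M_n(bn-k).
\end{equation}

Fix $\eta>0$. The walk $Y$ stays in $\{0,\dots,R-1\}$ for $k$ steps with probability at least $c_R(\rho_0\cos\frac\pi{R+1})^k$. With positive probability, the first $R$ generations form a $\nu_-$-ary tree whose weights are as close to $A_-$ as we wish. Hence there are $R$ and $c>0$ such that
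\[
M_R(t)\ge c\,(\rho_0e^{-\eta})^{st}\qquad\text{for all }t\ge0 .
\]
By concatenation, $M_{n+R}(b(n+R))\ge M_R(k+bR)\,M_n(bn-k)$. So each term of \eqref{lastexit} with $k\le\lceil bn\rceil$ is at most $Ce^{\eta bn}e^{\varphi_{n+R}(s)}$. The later terms decrease geometrically. Letting $n\to\infty$ and then $\eta\to0$ proves \eqref{treeupper}.

The criterion for equality now follows from Lemma \ref{convex}.
\end{proof}

\subsection{Equality near the typical speed}

\begin{proof}[Proof of Theorem \ref{tree}(b)]
Let $F(x)$ be the quenched probability of hitting $x$ before $\bar e$. Then $W_n(x)\le F(x)$ for every $b$. We show that $\EE\sum_{|x|=n}F(x)^2$ decays exponentially.

Let $\beta(x)$ be the probability that the walk from $x$ never hits the parent of $x$. Let $t(x)$ be the probability that the walk from the parent of $x$ fails to hit $x$ before $\bar e$, with $t(e):=1$. Then $t(x)\in(0,1]$, and $t(x)$ and $F(x)$ are independent of the subtree above $x$.

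Fix $x$ with $t(x)=t$. Denote its children by $x_i$, and write
\[
A_i=A(x_i),\qquad\beta_i=\beta(x_i),\qquad B(x)=\sum_iA_i\beta_i .
\]
First step analysis gives $\beta(x)=B(x)/(1+B(x))$. It also shows that the probability of hitting $x_i$ from $x$ before $\bar e$ is
\[
F_i=\frac{A_i}{A_i+t+\sum_{l\ne i}A_l\beta_l}.
\]
We have $F(x_i)=F(x)F_i$ and $t(x_i)=1-F_i$. Direct substitution yields
\[
F_i\,\frac{B(x_i)}{B(x_i)+1-F_i}=\frac{A_i\beta_i}{B(x)+t}.
\]

Define $H(t):=\EE[B(e)/(B(e)+t)]$. By transience, $0<\EE\beta(e)\le H(t)\le1$. Sum the last identity over $i$, and use the independence of $B(x_i)$ and $F_i$. For fixed $t$, this gives
\[
\EE\sum_iF_i\,H(1-F_i)=H(t).
\]
On the event $\{\nu\ge2\}$, we have
\[
F_1(1-F_1)\ge\frac{A_-^2\beta_2}{(1+A_+\nu)^2}.
\]
So there is a $c\in(0,1)$, independent of $t$, such that
\[
\EE\sum_iF_i^2H(1-F_i)=H(t)-\EE\sum_iF_i(1-F_i)H(1-F_i)\le(1-c)H(t).
\]
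By induction on $n$,
\[
\EE\sum_{|x|=n}F(x)^2H(t(x))\le(1-c)^n .
\]
Since $H$ is bounded below, $\Psi(b,2)\le\log(1-c)$ for all $b$.

The function $J_a$ is continuous and vanishes at $1/v$. So $\Psi(b,2)\le2\Psi(b,1)$ for those $b$ near $1/v$ to which part (a) applies. Lemma \ref{convex} then gives $J_q(b)=J_a(b)$. In the remaining case, $b>1/v$ and $A_-\nu_-\le1$, both functions vanish.
\end{proof}

\end{document}
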